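\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{conj}{Kernel Unipotent Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ad}{ad}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\UU}{{\mathbb U}}

\begin{document}

\title[Unipotent Representations of Galois Groups]
{On the Unipotent Representations of Galois Groups:
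the Kernel Unipotent Conjecture is False}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field containing a primitive $p$-th root of unity and let $G$
be the Galois group of its maximal $p$-extension. Min\'a\v{c} and T\^an
conjectured that the $n$-th Zassenhaus subgroup of $G$ is the intersection of
the kernels of all representations $G\to \UU_n(\FF_p)$. We show that this is
false for every prime $p$. It fails for every infinite finitely generated
field, and in particular for $\QQ$ with $p=2$. For $\CC(s,t)$ it fails for all
$p$ and all $n\ge 12$, even if $\FF_p$ is replaced by an arbitrary field of
characteristic $p$. For $\QQ(s,t)$ and $p=2$ it fails for all $n\ge 7$. The
proof restricts the $k$-invariants determined by a unipotent representation,
which are products of linear forms, to commuting elements of the
\textit{W}-group of $K$.
\end{abstract}

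\maketitle

\section{Introduction}
\label{s:introduction}

Few general properties are known to distinguish Galois groups of maximal
$p$-extensions from other pro-$p$ groups. One of them concerns a small quotient,
the \textit{W}-group of Min\'a\v{c} and Spira \cite{MS}. For $p=2$ this is a
central extension of elementary abelian groups. Adem, Karagueuzian and
Min\'a\v{c} \cite{AKM} based their study of its cohomology on the fact that its
$k$-invariants can be chosen to be products of two linear forms. Equivalently,
the \textit{W}-group is separated by its representations in unipotent
$3\times 3$ matrices. It is natural to hope that the same holds at every depth.
In this paper we show that it does not.

We begin with the definitions. Throughout, $p$ is a prime and $K$ is a field
\emph{containing a primitive $p$-th root of unity}. We write $K(p)$ for its
maximal Galois $p$-extension and $G_K(p)=\Gal(K(p)/K)$. For a pro-$p$ group $G$
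with lower central series $\gamma_i(G)$, the \textsl{Zassenhaus filtration}
consists of the closed subgroups
\[
G_{(n)}=\prod_{ip^h\ge n}\gamma_i(G)^{p^h}.
\]
If $p=2$ and $G=G_K(2)$, then $G/G_{(3)}$ is the \textit{W}-group of $K$; we use
this name for all $p$. Let $\Bbbk$ be a discrete field of characteristic $p$,
and let $\UU_n(\Bbbk)$ be the group of upper triangular unipotent $n\times n$
matrices over $\Bbbk$. Put
\[
G_{\langle n,\Bbbk\rangle}=\bigcap_{\rho\colon G\to \UU_n(\Bbbk)}\ker\rho ,
\]
where $\rho$ runs over all continuous homomorphisms. One always has
$G_{(n)}\subseteq G_{\langle n,\Bbbk\rangle}$. The following conjecture is due
to Min\'a\v{c} and T\^an \cite{MT1,MT2}.

\begin{conj}
If $G=G_K(p)$, then $G_{(n)}=G_{\langle n,\FF_p\rangle}$ for every $n\ge 3$.
\end{conj}

The case $n=3$ holds for all fields; see \cite{MS} for $p=2$ and \cite{EM} for
odd $p$. Efrat \cite{E2} proved the equality for free groups and all $n$.
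Min\'a\v{c} and T\^an \cite{MT2} proved it for $p$-rigid fields with $p$ odd and
all $n$, and for Demushkin groups and $n\le 4$. The appendix to \cite{MT2}, by
Efrat, Min\'a\v{c} and T\^an, gives pro-$p$ groups for which the equality fails,
but does not claim that these are of the form $G_K(p)$. We know of no earlier
counterexample to the conjecture for any field or any $n$.

Our first result treats function fields.

\begin{thm} {\rm \textbf{(\ref{t:function})}}
Let $K$ be finitely generated of transcendence degree $r\ge 1$ over a Hilbertian
field, and let $G=G_K(p)$. Then $G_{\langle n,\Bbbk\rangle}/G_{(n)}$ is infinite
in each of the following cases:
\begin{enumerate}
\item $\Bbbk$ is arbitrary and $n\ge 12$;
\item $r\ge 2$, $\Bbbk$ is arbitrary and $n\ge 11$;
\item $r\ge 2$, $\Bbbk=\FF_q$ and $n\ge q+5$.
\end{enumerate}
\end{thm}

Part (1) applies to $\QQ(\mu_p)(t)$ and to $\CC(s,t)$. Its bound depends neither
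on $p$ nor on $\Bbbk$, so the conjecture cannot be repaired by excluding small
primes or by enlarging the field of coefficients. Part (3) gives a
counterexample with $p=2$ and $n=7$ over $\QQ(s,t)$.

For global fields the bound we obtain does depend on the coefficients.

\begin{thm} {\rm \textbf{(\ref{t:global})}}
Let $K$ be a global field and $G=G_K(p)$. Then
$G_{\langle n,\FF_q\rangle}/G_{(n)}$ is infinite for all $n\ge q^3+q^2+q+4$.
\end{thm}

Thus for $K=\QQ$ and $p=2$ the conjecture fails for all $n\ge 18$. Together the
two theorems decide the conjecture for the fields of arithmetic and algebraic
geometry.

\begin{cor} {\rm \textbf{(\ref{c:classification})}}
A finitely generated field satisfies the Kernel Unipotent Conjecture if and only
if it is finite. A finitely generated extension of an algebraically closed field
satisfies it if and only if its transcendence degree is at most one.
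\end{cor}

As in \cite{AKM}, we consider those $k$-invariants of the
\textit{W}-group which are products of linear forms.
There they are used to construct an action on a torus and to find its
isotropy. Here we observe that the superdiagonal entries
$\ell_1,\dots,\ell_{n-1}$ of a unipotent representation give a whole string
$\ell_1\ell_2,\ \ell_2\ell_3,\ \dots$ of such $k$-invariants. On commuting
elements of the \textit{W}-group, adjacent forms in the string must be
proportional. This imposes identities on the representation which do not hold in
the group algebra. We combine these identities into iterated commutators. To
show that the commutators are non-trivial in the relevant Zassenhaus quotient,
we use derivations constructed from norms.

Our smallest example can be written in one line. Let $p=2$. Suppose that $x_1$
and $x_2$ commute with each other and with $a$ and $b$, and let $y$ be
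arbitrary. Then
\begin{equation}
\label{e:example}
g=\bigl[\,[a,b],\ [x_1,[x_2,[x_1x_2,y]]]\,\bigr]
\end{equation}
is trivial in every representation in $\UU_7(\FF_2)$. It lies in $G_{(6)}$, and
for suitable choices it does not lie in $G_{(7)}$.

We do not decide the individual cases $4\le n<\min(p+5,11)$ of the conjecture.

The paper is organized as follows. In \S\ref{s:prelim} we collect what we need
about the Zassenhaus filtration and about commuting elements of
\textit{W}-groups. In \S\ref{s:unipotent} we construct commutators which no
unipotent representation of the relevant size detects, and in \S\ref{s:norms} we
give a criterion for them to be non-trivial. Function fields are treated in
\S\ref{s:function} and global fields in \S\ref{s:global}. In \S\ref{s:final} we
give finitely generated examples and state the remaining problems.

All homomorphisms and cocycles are continuous, $q$ denotes a power of $p$, and
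tensor products are taken over $\FF_p$.

\section{Preliminaries on \textit{W}-groups and the Zassenhaus Filtration}
\label{s:prelim}

Let $\Gamma$ be a finite $p$-group and $J$ the augmentation ideal of
$\FF_p[\Gamma]$. Put
\[
A(\Gamma)=\bigoplus_{d\ge 0}A_d(\Gamma),\qquad A_d(\Gamma)=J^d/J^{d+1}.
\]
We use the following theorems of Jennings, Lazard and Quillen; see \cite{Je},
\cite{Q} and \cite[Ch.~11, 12]{DDMS}. An element $\gamma$ lies in $\Gamma_{(d)}$
if and only if $\gamma-1\in J^d$. Commutators and $p$-th powers make
$\bigoplus_d\Gamma_{(d)}/\Gamma_{(d+1)}$ a restricted Lie algebra, and
$\gamma\mapsto\gamma-1$ identifies $A(\Gamma)$ with its restricted enveloping
algebra.

For a pro-$p$ group $G$ let $A_d(G)$ be the inverse limit of the $A_d(\Gamma)$
over the finite quotients $\Gamma$ of $G$. Then $A(G)=\bigoplus_dA_d(G)$ is a
graded algebra, functorial in $G$. Every finite dimensional graded subspace of
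$A(G)$ injects into $A(\Gamma)$ for some finite quotient $\Gamma$.

If $g\in G_{(d)}$, then $g-1$ defines an element of $A_d(G)$, the
\textsl{leading term} of $g$. This gives a homomorphism $G_{(d)}\to A_d(G)$ with
kernel $G_{(d+1)}$, and it takes group commutators to Lie brackets. For $s\in G$
we write $\bar s\in A_1(G)$ for the leading term in degree one. By a
\textsl{Lie element of degree $d$} we mean a finite linear combination of
$d$-fold brackets of elements $\bar s$. Every such element is the leading term
of some $g\in G_{(d)}$. Note that $s$ and $t$ commute in $G/G_{(3)}$ if and only
if $\bar s\bar t=\bar t\bar s$ in $A(G)$.

Now let $G=G_K(p)$, with Frattini subgroup $\Phi(G)$, and let
$\theta\colon G\to 1+p\ZZ_p$ be the cyclotomic character. We call $s\in G$
\textsl{regular} if $p$ is odd, or if $p=2$ and $s$ fixes $\sqrt{-1}$. For $p=2$
this means that $\theta(s)\equiv 1 \bmod 4$.

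\begin{lemma}
\label{l:polynomial}
Let $s_1,\dots,s_m\in G_K(p)$ be regular elements which are linearly independent
modulo $\Phi(G)$ and commute in the \textit{W}-group. Then
$\bar s_1,\dots,\bar s_m$ generate a polynomial subalgebra of $A(G)$ on $m$
variables.
\end{lemma}

\begin{proof}
We first show that $\bar s^{\,p^j}\ne 0$ for every $j$ and every regular
$s\notin\Phi(G)$. Choose $u\in K^*$ such that $s$ moves $u^{1/p}$. A compatible
system of $p$-power roots of $u$ gives a Kummer cocycle
$\kappa\colon G\to\ZZ_p$, with $\kappa(gg')=\kappa(g)+\theta(g)\kappa(g')$ and
$\kappa(s)$ a unit. Put $C_i=1+p^iM_2(\ZZ_p)$ and consider the homomorphism
\[
\tau\colon G\to C_1,\qquad
\tau(g)=\begin{pmatrix}\theta(g)&p\,\kappa(g)\\0&1\end{pmatrix}.
\]
Since $[C_i,C_{i'}]\subseteq C_{i+i'}$ and $C_i^p\subseteq C_{i+1}$, the image of
$\gamma_i(G)^{p^h}$ lies in $C_{i+h}$. If $ip^h>p^j$, then $p^{i-1+h}>p^j$ and so
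$i+h\ge j+2$. Hence $\tau(G_{(p^j+1)})\subseteq C_{j+2}$. On the other hand
\[
\kappa(s^{p^j})=\bigl(1+\theta(s)+\dots+\theta(s)^{p^j-1}\bigr)\kappa(s)
\]
has valuation exactly $j$, because $s$ is regular. So
$\tau(s^{p^j})\notin C_{j+2}$, and the leading term $\bar s^{\,p^j}$ of
$s^{p^j}$ is non-zero.

For $c_i\in\FF_p$ we have
$\sum c_i\bar s_i^{\,p^j}=(\sum c_i\bar s_i)^{p^j}$. By the first paragraph, the
elements $\bar s_i^{\,p^j}$ are therefore linearly independent. Fix $d$, and
choose a finite quotient $\Gamma$ in which those with $p^j\le d$ remain
independent. They lie in the restricted Lie algebra of $\Gamma$. By the
Poincar\'e--Birkhoff--Witt theorem, the monomials in them with exponents less
than $p$ are linearly independent in $A(\Gamma)$. Every monomial of degree at
most $d$ in the $\bar s_i$ has this form in exactly one way.
\end{proof}

Commuting elements of \textit{W}-groups are supplied by valuations. Let $v$ be a
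valuation on $K$ with value group $\ZZ^r$ and with residue field $K_0$ of
characteristic different from $p$. Extend $v$ to $K(p)$, and let
$I\subseteq Z\subseteq G$ be the inertia and decomposition groups. We use the
following standard facts from tame ramification theory (see \cite{E1}).
\begin{enumerate}
\item[(V1)] The residue field of $K(p)$ is $K_0(p)$, and
$Z/I\cong G_{K_0}(p)$.
\item[(V2)] We have $I\cong\ZZ_p^r$. The pairing
$(x,u)\mapsto x(u^{1/p})/u^{1/p}$ on $I\times K^*$ induces a perfect pairing
between $I/I^p$ and $v(K^*)/p\,v(K^*)$.
\item[(V3)] For $d\in Z$ and $x\in I$ we have $dxd^{-1}=x^{\theta(d)}$, and
$\theta(x)=1$.
\end{enumerate}

\begin{lemma}
\label{l:inertia}
A basis of $I$ consists of regular elements which are linearly independent
modulo $\Phi(G)$. Every element of $I$ commutes in the \textit{W}-group with
every regular element of $Z$.
\end{lemma}

\begin{proof}
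The first statement follows from (V2) and (V3). If $d\in Z$ is regular and
$x\in I$, then $dxd^{-1}x^{-1}=x^{\theta(d)-1}$. This lies in $G^p$ if $p$ is
odd and in $G^4$ if $p=2$. Both subgroups are contained in $G_{(3)}$.
\end{proof}

\section{Unipotent Representations and $k$-invariants}
\label{s:unipotent}

In this section $G$ is any pro-$p$ group. A representation
$\rho\colon G\to\UU_n(\Bbbk)$ factors through a finite quotient $\Gamma$. Its
linear extension takes $J^d$ to matrices which vanish below the $d$-th
superdiagonal. Retaining only that superdiagonal, we obtain a ring homomorphism
\[
\sigma_\rho\colon A(G)\to M_n(\Bbbk),\qquad
\sigma_\rho(\bar s)=\sum_{i=1}^{n-1}\ell_i(s)\,e_{i,i+1}.
\]
Here $e_{i,j}$ are the matrix units and $\ell_i(s)=\rho(s)_{i,i+1}$. The maps
$\ell_i\colon G\to\Bbbk$ are homomorphisms. The module defined by $\sigma_\rho$
is essentially a truncated point module in the sense of \cite{ATV}.

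\begin{definition}
An element of $A(G)$ is \textsl{invisible over $\Bbbk$} if it is killed by
$\sigma_\rho$ for all $n$ and all $\rho\colon G\to\UU_n(\Bbbk)$.
\end{definition}

The invisible elements form a two-sided ideal. They are relevant to the
conjecture for the following reason.

\begin{lemma}
\label{l:criterion}
If $g\in G_{(n-1)}$ has leading term invisible over $\Bbbk$, then
$g\in G_{\langle n,\Bbbk\rangle}$. In particular, suppose that there are
infinitely many linearly independent invisible Lie elements of degree $n-1$.
Then $(G_{(n-1)}\cap G_{\langle n,\Bbbk\rangle})/G_{(n)}$ is infinite.
\end{lemma}

\begin{proof}
Let $\lambda$ be the leading term of $g$. An $n\times n$ matrix has no entries
beyond the $(n-1)$-st superdiagonal. Hence $\rho(g)=1+\sigma_\rho(\lambda)$ for
every $\rho\colon G\to\UU_n(\Bbbk)$.
\end{proof}

The $(i,i+2)$ entry of $\rho$ is a cochain on $G/G_{(3)}$ whose coboundary is
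$-\ell_i\ell_{i+1}$. So for $\Bbbk=\FF_p$ the product $\ell_i\ell_{i+1}$ is a
$k$-invariant of the central extension $G/G_{(3)}\to G/\Phi(G)$, of the kind
used in \cite{AKM}. If $s$ and $t$ commute in $G/G_{(3)}$, then restricting it
to them gives
\begin{equation}
\label{e:adjacent}
\ell_i(s)\,\ell_{i+1}(t)=\ell_i(t)\,\ell_{i+1}(s).
\end{equation}
For any $\Bbbk$, this equation is the $(i,i+2)$ entry of
$\sigma_\rho(\bar s\bar t)=\sigma_\rho(\bar t\bar s)$. It has two consequences.

\begin{lemma}
\label{l:central}
If $\bar x$ commutes with $\bar a$ and $\bar b$, then $\bar x[\bar a,\bar b]$ is
invisible over every $\Bbbk$.
\end{lemma}

\begin{proof}
The $(i,i+3)$ entry of $\sigma_\rho(\bar x[\bar a,\bar b])$ is
\[
\ell_i(x)\bigl(\ell_{i+1}(a)\ell_{i+2}(b)-\ell_{i+1}(b)\ell_{i+2}(a)\bigr).
\]
We may assume that $\ell_i(x)\ne 0$. By (\ref{e:adjacent}), $\ell_{i+1}$ is then
a multiple of $\ell_i$ on the set $\{x,a,b\}$. If this multiple is zero, the
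entry vanishes. Otherwise $\ell_{i+1}(x)\ne 0$, so $\ell_{i+2}$ is a multiple of
$\ell_{i+1}$ on $\{x,a,b\}$, and again the entry vanishes.
\end{proof}

\begin{lemma}
\label{l:abelian}
Suppose that $\bar s_1,\dots,\bar s_m$ commute. Given
$\rho\colon G\to\UU_n(\Bbbk)$ and $i\le j$, there are $\mu\in\Bbbk$ and
$\alpha\in\Bbbk^m$ such that
\[
\sigma_\rho\bigl(f(\bar s_1,\dots,\bar s_m)\bigr)_{i,j}=\mu f(\alpha)
\]
for all homogeneous polynomials $f$ of degree $j-i$. In particular
$\bar s_1^{\,q}\bar s_2-\bar s_1\bar s_2^{\,q}$ is invisible over $\FF_q$.
\end{lemma}

\begin{proof}
The case $i=j$ is trivial. Otherwise put
$\alpha_h=(\ell_h(s_1),\dots,\ell_h(s_m))$ for $i\le h<j$. If some $\alpha_h$ is
zero, take $\mu=0$. If none is, then (\ref{e:adjacent}) shows that
$\alpha_h=\mu_h\alpha_i$ for scalars $\mu_h$. Take $\alpha=\alpha_i$ and
$\mu=\prod\mu_h$. The formula is then clear for monomials.
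\end{proof}

The invisible elements found so far are products. To pass from them to Lie
elements we introduce auxiliary elements $y,z\in G$. Let $w=(w_1,\dots,w_m)$ be
commuting homogeneous Lie elements, and let $u,v,L,M,N$ each denote a list of
$m$ variables. For a polynomial $f(u)$ over $\FF_p$ we can form
$f(\ad w)\bar y$. For $\Psi(u,v)=\sum_jf_j(u)g_j(v)$ we define
\[
\Psi[y,z]=\sum_j\bigl[f_j(\ad w)\bar y,\ g_j(\ad w)\bar z\bigr].
\]
Give $u_i$ and $v_i$ the weight $\deg w_i$. If $f$ and $\Psi$ are homogeneous of
weight $d$, these are Lie elements of degrees $d+1$ and $d+2$.

For $H(L,M,N)=\sum_jf_j(L)g_j(M)h_j(N)$ put
\[
H\{y,z\}=\sum_jf_j(w)\,\bar y\,g_j(w)\,\bar z\,h_j(w).
\]
Thus $L$, $M$ and $N$ record the three \textsl{segments} into which $\bar y$ and
$\bar z$ cut a word. Since $\ad w_i$ is left multiplication minus right
multiplication,
\begin{equation}
\label{e:expansion}
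\Psi[y,z]=\Psi(L-M,\,M-N)\{y,z\}-\Psi(M-N,\,L-M)\{z,y\}.
\end{equation}

Below we write $\Delta(u,v)=uv(u+v)$ for single variables $u$ and $v$, and $e$
is an arbitrary non-negative integer.

\begin{proposition}
\label{p:invisible}
Let $r$ be $1$ or $2$. Suppose that $\bar x_1,\dots,\bar x_r$ commute with each
other and with $\bar a_1,\bar b_1,\bar a_2,\bar b_2$. Put
\[
c=[\bar a_1,\bar b_1]+[\bar a_2,\bar b_2],\qquad w=(\bar x_1,\dots,\bar x_r,c).
\]
Then the following hold for all $y,z\in G$.
\begin{enumerate}
\item If $r=1$ and $\Psi=u_1^e\,\Delta(u_1,v_1)\,\Delta(u_2,v_2)$, then
$\Psi[y,z]$ has degree $e+11$ and is invisible over every $\Bbbk$.
\item If $r=2$ and $\Psi=u_1^e\,(u_1v_2-u_2v_1)\,\Delta(u_3,v_3)$, then
$\Psi[y,z]$ has degree $e+10$ and is invisible over every $\Bbbk$.
\item If $r=2$ and $f=u_1^e\,(u_1^qu_2-u_1u_2^q)\,u_3$, then $f(\ad w)\bar y$
has degree $e+q+4$ and is invisible over $\FF_q$.
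\end{enumerate}
\end{proposition}

\begin{proof}
The degrees follow from $\deg\bar x_i=1$ and $\deg c=2$. By Lemma
\ref{l:central}, each $\bar x_ic=c\bar x_i$ is invisible.

In (1) and (2) we have $\Psi=u_1^e\Psi'\Psi''$, where $\Psi'$ involves only the
variables belonging to the $\bar x_i$, and $\Psi''$ only those belonging to $c$.
Both $\Psi'$ and $\Psi''$ vanish when $u=0$, when $v=0$, and when $u+v=0$. Make
either of the substitutions in (\ref{e:expansion}). Then $\Psi'$ and $\Psi''$
vanish whenever two of the lists $L,M,N$ are set equal to zero. So every
monomial of $\Psi'$ involves at least two of the three segments, and so does
every monomial of $\Psi''$. Consequently each word in (\ref{e:expansion}) has a
segment containing both $c$ and some $\bar x_i$. Such a word is invisible.

For (3) put $h(u_1,u_2)=u_1^e(u_1^qu_2-u_1u_2^q)$. Then $f(\ad w)\bar y$ is the
bracket of $c$ with $h(\ad\bar x)\bar y$. Modulo words in which $c$ is adjacent
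to some $\bar x_i$, it equals
\[
c\,\bar y\,h(-\bar x_1,-\bar x_2)-h(\bar x_1,\bar x_2)\,\bar y\,c .
\]
This is invisible over $\FF_q$ by Lemma \ref{l:abelian}.
\end{proof}

For global fields we will use only two commuting elements. Let
\[
\Omega_q(u_1,u_2,v_1,v_2)=
\det\begin{pmatrix}u_1^{q^h}&u_2^{q^h}&v_1^{q^h}&v_2^{q^h}\end{pmatrix}_{0\le h\le 3}
\]
be the Moore determinant \cite{Mo}. It is a non-zero homogeneous polynomial over
$\FF_p$, of degree $q^3+q^2+q+1$.

\begin{proposition}
\label{p:moore}
Suppose that $w=(\bar s_1,\bar s_2)$ is a commuting pair, and let
$\Psi=u_1^e\,\Omega_q$. Then for all $y,z\in G$ the Lie element $\Psi[y,z]$ has
degree $e+q^3+q^2+q+3$ and is invisible over $\FF_q$.
\end{proposition}

\begin{proof}
Put $H=\Psi(L-M,M-N)$. For $\alpha,\beta,\gamma\in\FF_q^2$ and indeterminates
$t_1,t_2,t_3$ we claim that
\[
H(t_1\alpha,t_2\beta,t_3\gamma)=0.
\]
Indeed, after this substitution row $h$ of the Moore matrix is
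\[
t_1^{q^h}(\alpha,0)+t_2^{q^h}(-\beta,\beta)+t_3^{q^h}(0,-\gamma),
\]
so the matrix has rank at most three. It follows that each component of $H$
which is homogeneous in $L$, $M$ and $N$ separately vanishes at all points
$(\alpha,\beta,\gamma)$ over $\FF_q$.

An entry of $\sigma_\rho(H\{y,z\})$ is a sum over the possible positions of
$\bar y$ and $\bar z$. Apply Lemma \ref{l:abelian} to each of the three
segments. It shows that every summand is a scalar multiple of the value of one
of these components at one of these points. Hence $H\{y,z\}$ is invisible.
Interchanging $u$ and $v$ only permutes the columns of the Moore matrix, so the
same argument applies to the second term of (\ref{e:expansion}).
\end{proof}

\section{Norms and Derivations}
\label{s:norms}

We must now choose $y$ and $z$ so that the Lie elements of \S\ref{s:unipotent}
are non-zero. In a free product this would be done by Fox calculus \cite{Fox}.
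We use its two-sided form, the double derivations of noncommutative algebra
(see \cite{VdB}), and construct these one finite quotient at a time.

\begin{definition}
Let $\Gamma$ be a finite quotient of a pro-$p$ group $G$, and let $S\subset G$
be finite. A homomorphism $\chi\colon G\to\FF_p$ \textsl{lifts to $\Gamma$} if
it is the image, under the augmentation, of a crossed homomorphism
$G\to\FF_p[\Gamma]$. An element $y\in G$ is \textsl{free over $(S,\Gamma)$} if
some $\chi$ which lifts to $\Gamma$ satisfies $\chi(S)=0$ and $\chi(y)=1$.
\end{definition}

We regard $A(\Gamma)\otimes A(\Gamma)$ as an $A(G)$-bimodule, with $A(G)$ acting
from the left on the first factor and from the right on the second.

\begin{lemma}
\label{l:derivation}
If $y$ is free over $(S,\Gamma)$, there is a derivation
\[
D\colon A(G)\to A(\Gamma)\otimes A(\Gamma)
\]
of degree $-1$ with $D(\bar y)=1\otimes 1$ and $D(\bar s)=0$ for all $s\in S$.
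\end{lemma}

\begin{proof}
Put $\Lambda=\FF_p[\Gamma]$, and give $\Lambda\otimes\Lambda$ the bimodule
structure just described. Let $\delta\colon G\to\Lambda$ be a crossed
homomorphism lifting $\chi$, so that $\delta(gg')=\delta(g)+g\delta(g')$. Define
a linear map $\iota\colon\Lambda\to\Lambda\otimes\Lambda$ by
$\iota(\gamma)=\gamma\otimes\gamma^{-1}$. Then
$\iota(g\lambda)=g\,\iota(\lambda)\,g^{-1}$. Hence the map
$D(g)=\iota(\delta(g))\,g$ satisfies
\[
D(gg')=D(g)g'+gD(g').
\]
By continuity $D$ factors through a finite quotient $\Gamma'$ of $G$ which maps
onto $\Gamma$. So it extends to a derivation
$\FF_p[\Gamma']\to\Lambda\otimes\Lambda$. By the Leibniz rule, this takes the
$d$-th power of the augmentation ideal into $\sum_{i+j=d-1}J^i\otimes J^j$. It
therefore induces a derivation $A(\Gamma')\to A(\Gamma)\otimes A(\Gamma)$ of
degree $-1$, which sends $\bar g$ to $\chi(g)\,1\otimes 1$. Compose it with
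$A(G)\to A(\Gamma')$.
\end{proof}

Recall that $K$ is \textsl{Hilbertian} if any finitely many irreducible
polynomials in $K[T,X]$, separable in $X$, remain irreducible in $K[X]$ for
infinitely many common values $T=t\in K$. Global fields are Hilbertian. So are
finite extensions of Hilbertian fields, and finitely generated transcendental
extensions of arbitrary fields \cite[Ch.~12, 13]{FJ}.

\begin{lemma}
\label{l:hilbert}
Let $K$ be Hilbertian and $G=G_K(p)$. Let $\Gamma$ be a finite quotient of $G$,
let $S\subset G$ be finite, and let $U\subseteq G$ be an open subgroup. Then $U$
contains an element which is free over $(S,\Gamma)$.
\end{lemma}

\begin{proof}
Let $K'/K$ be the extension with group $\Gamma$. By Shapiro's lemma and Kummer
theory, the map $H^1(G,\FF_p[\Gamma])\to H^1(G,\FF_p)$ is the norm map
\[
K'^*/K'^{*p}\to K^*/K^{*p}
\]
(see \cite[Ch.~I]{NSW}). We claim that its image is infinite.

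Write $K'=K(\vartheta)$ and let $\varphi$ be the minimal polynomial of
$\vartheta$, so that $\varphi(t)$ is the norm of $t-\vartheta$ for $t\in K$. Let
$c_1,\dots,c_l\in K^*$. The polynomials $X^p-c_i^{-1}\varphi(T)$ are separable
in $X$, and they are irreducible by Eisenstein's criterion. So there is $t\in K$
with $\varphi(t)\ne 0$ and $\varphi(t)\notin c_iK^{*p}$ for every $i$. This
proves the claim.

Thus the characters which lift to $\Gamma$ and vanish on $S$ form an infinite
vector space. Only finitely many characters of $G$ vanish on $U$. Choose $\chi$
in this space which does not vanish on $U$, and then $y\in U$ with $\chi(y)=1$.
\end{proof}

\begin{proposition}
\label{p:nonzero}
Let $K$ be Hilbertian and $G=G_K(p)$. Let $R\subseteq A(G)$ be the subalgebra
generated by $\{\bar s\mid s\in S\}$ for a finite set $S\subset G$. Let
$w=(w_1,\dots,w_m)$ be commuting homogeneous Lie elements in $R$, and let $f(u)$
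and $\Psi(u,v)$ be homogeneous for the corresponding weights.
\begin{enumerate}
\item If $f(w)\ne 0$, then infinitely many of the elements $f(\ad w)\bar y$,
with $y\in G$, are linearly independent.
\item If $\Psi(w\otimes 1,\,-1\otimes w)\ne 0$ in $R\otimes R$, then infinitely
many of the elements $\Psi[y,z]$, with $y,z\in G$, are linearly independent.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $d$ be the degree of the Lie elements in question. Throughout the proof we
consider only degrees at most $d$, and in this range $R$ is finite dimensional.
Choose a finite quotient $\Gamma_1$ such that $R$ injects into $A(\Gamma_1)$.
Let $y$ be free over $(S,\Gamma_1)$, with derivation $D_1$. Then
\begin{equation}
\label{e:D1}
D_1(R)=0,\qquad D_1(\xi\bar y\eta)=\xi\otimes\eta\quad\text{for }\xi,\eta\in R.
\end{equation}

(1) By (\ref{e:D1}), we have $D_1(f(\ad w)\bar y)=f(w\otimes 1-1\otimes w)$. Its
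component with second factor of degree zero is $f(w)\otimes 1$, which is
non-zero. Using Lemma \ref{l:hilbert}, choose $y_1,y_2,\dots$ with $y_j$ free
over $(S\cup\{y_1,\dots,y_{j-1}\},\Gamma_1)$. The derivation attached to $y_j$
kills $f(\ad w)\bar y_i$ for $i<j$, but not for $i=j$. So these elements are
linearly independent.

(2) By (\ref{e:D1}), the map $\xi\otimes\eta\mapsto\xi\bar y\eta$ identifies
$R\otimes R$ with $R\bar yR$, and $R\cap R\bar yR=0$. Choose a finite quotient
$\Gamma_2$ such that $R\oplus R\bar yR$ injects into $A(\Gamma_2)$. Let $z$ be
free over $(S\cup\{y\},\Gamma_2)$, with derivation $D_2$. By
(\ref{e:expansion}),
\[
D_2(\Psi[y,z])\in (R\bar yR\otimes R)\oplus(R\otimes R\bar yR)
\subseteq A(\Gamma_2)\otimes A(\Gamma_2).
\]
Identify the first summand with $R\otimes R\otimes R$. The component of
$D_2(\Psi[y,z])$ in it is $\Psi(L-M,M-N)$, evaluated at
\[
L=w\otimes 1\otimes 1,\qquad M=1\otimes w\otimes 1,\qquad
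N=1\otimes 1\otimes w.
\]
The part of this element with middle factor of degree zero is
$\Psi(w\otimes 1,-1\otimes w)$, which is non-zero. Now choose $z_j$ free over
$(S\cup\{y,z_1,\dots,z_{j-1}\},\Gamma_2)$. As in (1), the elements $\Psi[y,z_j]$
are linearly independent.
\end{proof}

The same derivations produce the element $c$ required in Proposition
\ref{p:invisible}.

\begin{lemma}
\label{l:square}
Let $F$ be a Hilbertian field containing a primitive $p$-th root of unity, and
let $U\subseteq G_F(p)$ be an open subgroup. There are $a_1,b_1,a_2,b_2\in U$
such that $c=[\bar a_1,\bar b_1]+[\bar a_2,\bar b_2]$ satisfies $c^2\ne 0$ in
$A(G_F(p))$.
\end{lemma}

\begin{proof}
We choose the elements one at a time by Lemma \ref{l:hilbert}. Each is to be
free over the preceding ones and a finite quotient $\Gamma$. At each step we
take $\Gamma$ so large that the element just shown to be non-zero survives in
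$A(\Gamma)$, and we write $D$ for the new derivation.

First choose $a_1$, with $\Gamma$ trivial; then $\bar a_1\ne 0$. Next choose
$b_1$. Since
\[
D([\bar a_1,\bar b_1])=\bar a_1\otimes 1-1\otimes\bar a_1,
\]
we have $[\bar a_1,\bar b_1]\ne 0$. Next choose $a_2$. Since
$D([\bar a_1,\bar b_1]\bar a_2)=[\bar a_1,\bar b_1]\otimes 1$, we have
$[\bar a_1,\bar b_1]\bar a_2\ne 0$.

Finally choose $b_2$ in the intersection of $U$ with the kernel of the map to
$\Gamma$. Then $c$ and $[\bar a_1,\bar b_1]$ have the same image in $A(\Gamma)$,
and $D(c)=\bar a_2\otimes 1-1\otimes\bar a_2$. The component of
$D(c^2)=cD(c)+D(c)c$ in $A_3(\Gamma)\otimes A_0(\Gamma)$ is therefore
$[\bar a_1,\bar b_1]\bar a_2\otimes 1$, which is non-zero.
\end{proof}

\section{Function Fields}
\label{s:function}

Let $K$ be finitely generated of transcendence degree $r\ge 1$ over a Hilbertian
field $F$, and put $G=G_K(p)$. Then $K$ is Hilbertian. Replacing $F$ by
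$F(\mu_p)$, we may assume that $F$ contains a primitive $p$-th root of unity. We
first find the configuration of Proposition \ref{p:invisible} in the
\textit{W}-group of $K$.

\begin{proposition}
\label{p:configuration}
There are elements $x_1,\dots,x_r,a_1,b_1,a_2,b_2\in G$ with the following
properties, where $c=[\bar a_1,\bar b_1]+[\bar a_2,\bar b_2]$.
\begin{enumerate}
\item The $\bar x_i$ commute with each other and with
$\bar a_1,\bar b_1,\bar a_2,\bar b_2$.
\item For every non-zero homogeneous polynomial $h$ over $\FF_p$ we have
\[
h(\bar x_1,\dots,\bar x_r)\,c^2\ne 0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a transcendence basis $t_1,\dots,t_r$ of $K/F$. Extend the lexicographic
valuation of $F(t_1,\dots,t_r)$ to a valuation $v$ of $K$. It is trivial on $F$,
its value group is isomorphic to $\ZZ^r$, and its residue field $K_0$ is finite
over $F$. Let $I\subseteq Z$ be as in \S\ref{s:prelim}, and let $x_1,\dots,x_r$
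be a basis of $I$.

Let $\pi\colon G\to G_F(p)$ be the restriction map. The extension of $v$ to
$K(p)$ is trivial on $F(p)$, so $F(p)$ embeds in the residue field $K_0(p)$. By
(V1), the group $\pi(I)$ is trivial and
\[
\pi(Z)=\Gal\bigl(F(p)/F(p)\cap K_0\bigr),
\]
which is open in $G_F(p)$. Let $U$ be the open subgroup of regular elements of
$\pi(Z)$. Apply Lemma \ref{l:square} to $U$, and lift the four resulting
elements to $a_1,b_1,a_2,b_2\in Z$. The lifts are regular, so (1) follows from
Lemma \ref{l:inertia}.

By Lemmas \ref{l:polynomial} and \ref{l:inertia} we have $h(\bar x)\ne 0$.
Choose a finite quotient $\Gamma_1$ of $G$ in which $h(\bar x)$ survives, and a
finite quotient $\Gamma_2$ of $G_F(p)$ in which the image of $c^2$ survives. The
homomorphism $G\to\Gamma_1\times\Gamma_2$ induces
\[
A(G)\to A(\Gamma_1\times\Gamma_2)=A(\Gamma_1)\otimes A(\Gamma_2).
\]
This map sends $\bar s$ to $\bar s\otimes 1+1\otimes\bar s$. So it sends $c$ to
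$c\otimes 1+1\otimes c$ and, as $\pi(x_i)=1$, it sends $\bar x_i$ to
$\bar x_i\otimes 1$. The component of the image of $h(\bar x)c^2$ with second
factor of degree four is $h(\bar x)\otimes c^2$, which is non-zero. This proves
(2).
\end{proof}

\begin{theorem}
\label{t:function}
Let $K$ be finitely generated of transcendence degree $r\ge 1$ over a Hilbertian
field, and let $G=G_K(p)$. Then
$(G_{(n-1)}\cap G_{\langle n,\Bbbk\rangle})/G_{(n)}$ is infinite in each of the
following cases:
\begin{enumerate}
\item $\Bbbk$ is arbitrary and $n\ge 12$;
\item $r\ge 2$, $\Bbbk$ is arbitrary and $n\ge 11$;
\item $r\ge 2$, $\Bbbk=\FF_q$ and $n\ge q+5$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the elements of Proposition \ref{p:configuration}, and let $R$ be the
subalgebra generated by their leading terms. In case (1) we use only $x_1$ among
the $x_i$, and in cases (2) and (3) only $x_1$ and $x_2$. In each case consider
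the Lie elements of the corresponding part of Proposition \ref{p:invisible},
with $e$ chosen so that their degree is $n-1$. They are invisible over $\Bbbk$.
By Lemma \ref{l:criterion}, it suffices to verify the hypothesis of Proposition
\ref{p:nonzero}. We use Proposition \ref{p:configuration}(2) each time.

(1) We have $\Delta(u,-v)=-u^2v+uv^2$. So the component of
$\Psi(w\otimes 1,-1\otimes w)$ with second factor of degree three is
\[
\bar x_1^{\,e+2}c^2\otimes\bar x_1c .
\]
Both factors are non-zero.

(2) The corresponding component is now
\[
\bar x_1^{\,e+1}c^2\otimes\bar x_2c-\bar x_1^{\,e}\bar x_2c^2\otimes\bar x_1c .
\]
This is non-zero, because $\bar x_1c$ and $\bar x_2c$ are linearly independent
and $\bar x_1^{\,e+1}c^2\ne 0$.

(3) Here
$f(w)=\bar x_1^{\,e}(\bar x_1^{\,q}\bar x_2-\bar x_1\bar x_2^{\,q})c$, which is
non-zero.
\end{proof}

\begin{example}
The field $\CC(s)$ is Hilbertian. Hence the conjecture fails for $\CC(s,t)$ when
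$n\ge 12$, and for $\CC(s,t,t')$ when $n\ge\min(p+5,11)$. For $p=2$ it fails for
$\QQ(t)$ when $n\ge 12$, and for $\QQ(s,t)$ when $n\ge 7$.
\end{example}

\section{Global Fields}
\label{s:global}

For a global field, the tame decomposition groups have only two generators, and
these commute in the \textit{W}-group at the places we use. So there is no room
in them for the element $c$, and we appeal to Proposition \ref{p:moore} instead.

\begin{theorem}
\label{t:global}
Let $K$ be a global field and $G=G_K(p)$. Then
$(G_{(n-1)}\cap G_{\langle n,\FF_q\rangle})/G_{(n)}$ is infinite for all
$n\ge q^3+q^2+q+4$.
\end{theorem}

\begin{proof}
Choose a non-archimedean place $v$ whose residue field $K_0$ has characteristic
different from $p$. If $p=2$, we require in addition that $K_0$ contain
$\sqrt{-1}$; there are infinitely many such places. Let $s_1$ generate $I$, and
let $s_2\in Z$ map to a generator of $G_{K_0}(p)\cong\ZZ_p$. Both elements are
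regular, and they commute in the \textit{W}-group by Lemma \ref{l:inertia}.

Let $t\in K$ be a uniformizer at $v$, and let $u\in K$ be a unit at $v$ whose
residue is not a $p$-th power. Then $s_1$ moves $t^{1/p}$ and fixes $u^{1/p}$,
while $s_2$ moves $u^{1/p}$. So $s_1$ and $s_2$ are linearly independent modulo
$\Phi(G)$. By Lemma \ref{l:polynomial}, the pair $w=(\bar s_1,\bar s_2)$
generates a polynomial algebra $R$ on two variables.

Let $\Psi=u_1^e\,\Omega_q$ with $e=n-(q^3+q^2+q+4)$. As $R\otimes R$ is a
polynomial algebra on four variables, $\Psi(w\otimes 1,-1\otimes w)\ne 0$. By
Proposition \ref{p:nonzero}, infinitely many of the Lie elements $\Psi[y,z]$ are
linearly independent. They have degree $n-1$, and they are invisible over
$\FF_q$ by Proposition \ref{p:moore}. Now apply Lemma \ref{l:criterion}.
\end{proof}

\begin{corollary}
\label{c:classification}
A finitely generated field satisfies the Kernel Unipotent Conjecture if and only
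if it is finite. A finitely generated extension of an algebraically closed field
satisfies it if and only if its transcendence degree is at most one.
\end{corollary}

\begin{proof}
An infinite finitely generated field is either global, or finitely generated of
positive transcendence degree over a global field. A finitely generated
extension of transcendence degree at least two of a field $F_0$ is finitely
generated, of positive transcendence degree, over the Hilbertian field $F_0(t)$.
Theorems \ref{t:function} and \ref{t:global} cover all of these fields.

In the remaining cases $K$ has cohomological dimension at most one, by Tsen's
theorem in the geometric case. Then $G_K(p)$ is a free pro-$p$ group, and the
conjecture holds by \cite{E2} (see also \cite{MT2}).
\end{proof}

We can restate these results in the language of \cite{AKM}. For $n\ge 3$
consider the central extension
\[
1\to G_{(n-1)}/G_{(n)}\to G/G_{(n)}\to G/G_{(n-1)}\to 1.
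\]
By the five term exact sequence, transgression embeds the character group of the
kernel in $H^2(G/G_{(n-1)},\FF_p)$. Its image is the space of $k$-invariants of
the extension. A representation $\rho\colon G\to\UU_n(\FF_p)$ gives such a
character, namely its $(1,n)$ entry. By Dwyer \cite{Dw}, the corresponding
$k$-invariant is, up to sign, a value of the Massey product
$\langle\ell_1,\dots,\ell_{n-1}\rangle$ on $G/G_{(n-1)}$. For $p=2$ and $n=3$
these classes are the products of linear forms of \cite{AKM}, and they span all
the $k$-invariants.

\begin{corollary}
\label{c:massey}
Let $K$ and $n$ be as in Theorem \ref{t:function} or Theorem \ref{t:global},
with coefficients $\FF_p$. Then the Massey products arising from representations
$G\to\UU_n(\FF_p)$ span a subspace of infinite codimension in the space of
$k$-invariants of $G/G_{(n)}\to G/G_{(n-1)}$.
\end{corollary}

\begin{proof}
The corresponding characters all vanish on the infinite group
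$(G_{(n-1)}\cap G_{\langle n,\FF_p\rangle})/G_{(n)}$.
\end{proof}

\section{Final Remarks}
\label{s:final}

The Galois groups considered above have infinite rank, but this is not the
source of the failure. Let $F_2$ be the free pro-$p$ group on $a,b$, let
$x_1,x_2$ be a basis of $\ZZ_p^2$, and put $G_0=\ZZ_p^2\times F_2$. Then
\[
A(G_0)=\FF_p[\bar x_1,\bar x_2]\otimes\FF_p\langle\bar a,\bar b\rangle .
\]
Let $G$ be the free pro-$p$ product of $G_0$ with the free pro-$p$ group on
$y,z$. As $G_0$ is a retract of $G$, the algebra $A(G_0)$ injects into $A(G)$.
So Proposition \ref{p:configuration} holds for $G$, with $c=[\bar a,\bar b]$.

A crossed homomorphism $G\to\FF_p[\Gamma]$ which vanishes on $G_0$ can be
prescribed arbitrarily on $y$ and $z$. Hence each of $y$ and $z$ is free over
the other five generators and any finite quotient $\Gamma$. The proofs of
Proposition \ref{p:nonzero} and Theorem \ref{t:function} now show that
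\[
G_{(n)}\ne G_{\langle n,\FF_p\rangle}\qquad\text{for all }n\ge\min(p+5,11).
\]
For $p=2$ and $n=7$ the element obtained is (\ref{e:example}).

The group $G_0$ satisfies the conjectured equality for all $n$, because it is a
direct product of free pro-$p$ groups. So the equality is not preserved by free
pro-$p$ products. Moreover $G$ is a group of elementary type, and is therefore
of the form $G_K(p)$; see the survey \cite{E3}. Thus the conjecture also fails
for a field with $|K^*/K^{*p}|=p^6$.

Our arguments leave two questions open. The first concerns the smallest cases.

\begin{problem}
Does $G_{(n)}=G_{\langle n,\FF_p\rangle}$ hold for all groups $G=G_K(p)$ when
$4\le n<\min(p+5,11)$?
\end{problem}

The second concerns coefficients. The proof of Theorem \ref{t:global} uses the
finiteness of $\FF_q$ in an essential way, whereas Theorem \ref{t:function}(1)
shows that for function fields no choice of coefficients helps.

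\begin{problem}
Let $K$ be a global field and $G=G_K(p)$. Is
$G_{(n)}=G_{\langle n,\overline{\FF}_p\rangle}$ for all $n$?
\end{problem}

\end{document}
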